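\documentclass[11pt, a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CSP}{\textnormal{CSP}}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\NRD}{NRD}
\DeclareMathOperator{\CL}{CL}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\vct}[2]{[#1]_{#2}}

\begin{document}

\title{Weighted CSPs Are Polynomially Harder to Sparsify}
\author{Claude}
\date{Autonomous unpublished manuscript}
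\maketitle

\begin{abstract}
  Edge weights make no difference to how well the cuts of a graph can be
  sparsified, and by the work of Butti and \v{Z}ivn\'y [SIDMA'20] the same is
  true for all binary CSPs. For general CSPs, Brakensiek and Guruswami [STOC'25]
  showed that, up to polylogarithmic factors, the optimal sparsifier size is the
  non-redundancy of the predicate for unweighted instances and its chain length
  for weighted ones. The best separation known between these two parameters is a
  factor of $2^{\Omega(\log^* n)}$. We show that they can differ by an
  arbitrarily large polynomial factor, even on the Boolean domain. For every $K$
  we construct a Boolean predicate whose chain length exceeds its non-redundancy
  by a factor of $\Omega(n^K)$. Thus weights can change the exponent of the
  optimal sparsifier size by any prescribed amount.
\end{abstract}

\section{Introduction}
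\label{sec:intro}

Bencz\'ur and Karger~\cite{BK} proved that all cuts of a graph on $n$ vertices
are approximated by those of a re-weighted subgraph with $O(\eps^{-2}n\log n)$
edges. Their bound holds whether or not the input graph has weights. Kogan and
Krauthgamer~\cite{KK} asked for the corresponding theory for constraint
satisfaction problems (CSPs), which we now define.

Let $P:D^r\to\{0,1\}$ be a predicate on a finite domain $D$. It is
\emph{Boolean} if $D=\{0,1\}$ and \emph{binary} if $r=2$. An instance
$I=(V,\Pi,w)$ of $\CSP(P)$ has a set $V$ of $n$ variables, a set $\Pi$ of
constraints, each an $r$-tuple of distinct variables, and a positive weight
$w(\pi)$ for each $\pi\in\Pi$. It is \emph{unweighted} if all weights are $1$.
An assignment $A:V\to D$ \emph{satisfies} $\pi$ if $P(A(\pi))=1$, and
$\Val_I(A)$ is the total weight of the constraints that $A$ satisfies. For
$0<\eps<1$, an \emph{$\eps$-sparsifier} of $I$ is an instance
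$I_\eps=(V,\Pi_\eps\subseteq\Pi,w_\eps)$ with
\[
  \Val_{I_\eps}(A)\in(1\pm\eps)\Val_I(A)\qquad\text{for every }A:V\to D.
\]
A sparsifier may use weights even if $I$ is unweighted. Throughout, $P$ is fixed
and the asymptotic notation hides constants that depend on $P$.

Binary predicates were classified by Filtser and Krauthgamer~\cite{FK} on the
Boolean domain and by Butti and \v{Z}ivn\'y~\cite{BZ} on all finite domains.
Either every weighted instance has a sparsifier with $O(\eps^{-2}n)$
constraints, or some unweighted instance requires $\Omega(n^2)$ constraints.
Butti and \v{Z}ivn\'y left open what governs sparsifiability in higher arities.
Khanna, Putterman, and Sudan~\cite{KPS24,KPS25} settled the case of predicates
that come from linear equations over Abelian groups, and the case of ternary
Boolean predicates. The general answer is due to Brakensiek and
Guruswami~\cite{BG}. It involves two parameters, which had been studied earlier
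in kernelisation~\cite{LW} and in learning~\cite{BCK}.

An instance is \emph{non-redundant} if each of its constraints is satisfied by
an assignment that satisfies no other constraint. It is a \emph{chain} if its
constraints can be ordered so that each of them is satisfied by an assignment
that satisfies no earlier constraint. The \emph{non-redundancy} $\NRD(P,n)$ and
the \emph{chain length} $\CL(P,n)$ are the largest numbers of constraints in such
instances on $n$ variables.\footnote{Much of the literature attaches these two
numbers to the relation $P^{-1}(0)$ rather than to $P$.} Clearly
$\NRD(P,n)\leq\CL(P,n)$. Up to a factor of $O(\eps^{-2}\log^6n)$, the worst-case
sparsifier size is $\NRD(P,n)$ for unweighted instances and $\CL(P,n)$ for
weighted instances~\cite{BG}; see~\cite{LMW} for improved logarithmic factors.

This leaves the question of whether there are two answers or only one. The usual
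upper bounds on non-redundancy, such as those obtained from the rank of a matrix,
apply equally to chains. The first asymptotic separation was found only recently
by Brakensiek, Guruswami, and Putterman~\cite{BGP}. They gave a predicate of
arity four on a domain of size three with $\CL(P,n)=\Omega(n^3)$ and
$\NRD(P,n)\leq n^3/2^{\Omega(\log^*n)}$. Their proof reduces to the
Ruzsa--Szemer\'edi $(6,3)$-problem, and the known constructions for that problem
limit this route to a gap of $2^{O(\sqrt{\log n})}$. In particular, it has
remained possible that weighted and unweighted instances of every CSP have
sparsifiers of the same size up to a factor of $n^{o(1)}$.

\paragraph{Contributions}
We rule this out. Theorem~\ref{thm:main} gives, for every $K$, a Boolean
predicate $P$ and a number $\gamma$ with
\[
  \NRD(P,n)=O(n^{\gamma})\qquad\text{and}\qquad\CL(P,n)=\Omega(n^{\gamma+K}).
\]
Hence unweighted instances of $\CSP(P)$ have sparsifiers of size roughly
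$n^\gamma$, whereas some weighted instances need $\Omega(n^{\gamma+K})$
constraints. It also follows that the bounds $\Omega(\NRD)$ and $O(\CL\log n)$
of~\cite{BCK}, on the number of queries needed to learn an instance, can be
polynomially far apart. The predicate is explicit, but its arity and the number
$\gamma$ are very large compared with $K$.

As in~\cite{BGP}, the constraints of our chain are the points of a grid in
lexicographic order, and the assignment for a point records how the other points
compare with it. The difficulty is the upper bound. In a non-redundant instance
every constraint has its own assignment, and nothing obvious prevents each of
these assignments from using a different order, one in which its own constraint
comes last. We prevent this by making the order recoverable from the instance.
The grid is $\F_p^{d+k}$, and an element of $\{0,\ldots,p-1\}$ is represented by
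the slope of a pair of points. A pigeonhole argument shows that a large instance
which represents a nonzero slope also represents that slope minus one. Two slopes
can therefore be compared by decrementing both until one of them is zero. This
countdown is carried out inside the instance, so two different assignments must
agree on its outcome, and they cannot both put their own constraint last. The
countdown has unbounded length and never requires us to recover a field from the
instance.

Several ingredients come from earlier work. Variables indexed by small sets of
coordinates, and the padding in Definition~\ref{def:P}, are taken from
Brakensiek, Guruswami, Jansen, Lagerkvist, and Wahlstr\"om~\cite{BGJLW}; padding
was extended to chains in~\cite{BGP}. Definition~\ref{def:sep} is a case of
conditional non-redundancy~\cite{BCK,BG}. The pigeonhole argument is modelled on
the proof that a set of ratios is a subfield, from the sum-product theorem of
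Bourgain, Katz, and Tao~\cite{BKT}. Our use of hypercube isoperimetry follows the
lower bound for two-query locally decodable codes~\cite{GKST}, which was applied
to non-redundancy in~\cite{BCG}.

\section{Separation of Weighted and Unweighted Instances}

We use the following result to pass from the two parameters to sparsifiers.

\begin{theorem}[\cite{BG}]\label{thm:BG}
  Let $P$ be a non-constant predicate and let $0<\eps<1$.
  \begin{enumerate}
    \item Some weighted instance of $\CSP(P)$ on $n$ variables has no
      $\eps$-sparsifier with fewer than $\CL(P,n)$ constraints.
    \item Every unweighted instance of $\CSP(P)$ on $n$ variables has an
      $\eps$-sparsifier with $O(\eps^{-2}\NRD(P,n)\log^6n)$ constraints.
  \end{enumerate}
\end{theorem}

\begin{theorem}[\textbf{Main}]\label{thm:main}
  For every positive integer $K$ there are a Boolean predicate $P$ and a number
  $\gamma$ with the following properties.
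  \begin{enumerate}
    \item $\CL(P,n)=\Omega(n^{\gamma+K})$. Hence, for every $0<\eps<1$, there are
      weighted instances of $\CSP(P)$ all of whose $\eps$-sparsifiers have
      $\Omega(n^{\gamma+K})$ constraints.
    \item $\NRD(P,n)=O(n^\gamma)$. Hence, for every $0<\eps<1$, every unweighted
      instance of $\CSP(P)$ has an $\eps$-sparsifier with
      $O(\eps^{-2}n^\gamma\log^6n)$ constraints.
  \end{enumerate}
\end{theorem}

We first construct $P$, then exhibit the chain, and finally bound the
non-redundancy.

\paragraph{Points and scalars}
Let $k=4K+4$ and $s=12(k+4)$. A \emph{gadget} is a set of $d_0=14s+4$ coordinates
consisting of
\begin{itemize}
  \item four \emph{registers}, each made of $s$ \emph{slots}, where slot $j$ has
    coordinates $\alpha_j,\beta_j,z_j$;
  \item a \emph{tester}, with coordinates $y_l,t_l$ for $1\leq l\leq s$;
  \item four \emph{spare} coordinates.
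\end{itemize}
We take $L$ disjoint gadgets, where $L$ is a constant fixed below, and put
$d=Ld_0$. For a prime $p$, a \emph{point} is a pair
$a=(\omega,x)\in\F_p^d\times\F_p^k$, where $\omega$ lists the coordinates of the
gadgets. We identify $\F_p$ with $\{0,\ldots,p-1\}$ and order the points
lexicographically, with $\omega$ more significant than $x$.

Slot $j$ defines, for $\lambda\in\{0,1\}$, the affine function
\[
  \ell_{j,\lambda}(\alpha,\beta)=z_j+(\beta-\lambda\alpha)\alpha_j-\alpha\beta_j .
\]
A \emph{scalar} is a coordinate of a point or one of the following functions of
a point:
\[
  m_{ij\lambda}=\ell_{j,\lambda}(\alpha_i,\beta_i),\qquad
  \mu_{cl}=t_l+c\,y_l,\qquad
  \nu_{\kappa j}=\beta_j-x_\kappa\alpha_j .
\]
Here $i$ and $j$ are slots in different registers of one gadget, $c$ is an
$\alpha$- or $\beta$-coordinate of the gadget containing $y_l$ and $t_l$, and
$1\leq\kappa\leq k$. The \emph{scalars of a gadget} are its coordinates and its
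functions $m_{ij\lambda}$ and $\mu_{cl}$. A \emph{basis} of a gadget is a set of
$d_0$ of its scalars that determine its coordinates, for every $p$. The
coordinates themselves form a basis. We obtain other bases by replacing $z_j$
with $m_{ij\lambda}$ for all $j$ in one register ($i$ and $\lambda$ being fixed),
or by replacing every $t_l$ with $\mu_{cl}$ ($c$ being fixed).

\paragraph{Statements and patterns}
We consider pairs $(a^\circ,a)$ of points over the same field. A superscript
$\circ$ means that a quantity is evaluated at $a^\circ$; otherwise it is
evaluated at $a$. For a slot $j$, put
\[
  \Delta_j=(\Delta\alpha_j,\Delta\beta_j)
  =(\alpha_j-\alpha_j^\circ,\ \beta_j-\beta_j^\circ),\qquad
  r_j=\begin{cases}
    \Delta\beta_j/\Delta\alpha_j&\text{if }\Delta\alpha_j\neq0,\\
    0&\text{otherwise.}
  \end{cases}
\]
We call $r_j$ the \emph{slope} of slot $j$ and regard it as an integer between
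$0$ and $p-1$. Note that $r_j=0$ if and only if $\alpha_j=\alpha_j^\circ$ or
$\beta_j=\beta_j^\circ$.

A statement about $(a^\circ,a)$ is \emph{supported} on a set $S$ of scalars if,
for fixed $p$ and $a^\circ$, its truth depends only on the values at $a$ of the
scalars in $S$. The \emph{basic statements} are listed below, each with a set
that supports it. The indices range as above.
\[
\begin{array}{lll}
  \text{(B1)} & c=c^\circ\ \text{ for any scalar }c & \{c\}\\[3pt]
  \text{(B2)} & \ell_{j,\lambda}(\alpha_i^\circ,\beta_i^\circ)=m_{ij\lambda}^\circ
              & \{\alpha_j,\beta_j,z_j\}\\[3pt]
  \text{(B3)} & m_{ij\lambda}=\ell^\circ_{j,\lambda}(\alpha_i,\beta_i)
              & \{\alpha_i,\beta_i,m_{ij\lambda}\}\\[3pt]
  \text{(B4)} & t_l+c^\circ y_l=\mu_{cl}^\circ & \{y_l,t_l\}\\[3pt]
  \text{(B5)} & \mu_{cl}=t_l^\circ+c\,y_l^\circ & \{c,\mu_{cl}\}\\[3pt]
  \text{(B6)} & r_i+\lambda<r_j,\quad r_i+\lambda=r_j\quad\text{(as integers)}
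              & \{\alpha_i,\beta_i,\alpha_j,\beta_j\}\\[3pt]
  \text{(B7)} & r_j<x_\kappa^\circ,\quad r_j=x_\kappa^\circ & \{\alpha_j,\beta_j\}\\[3pt]
  \text{(B8)} & x_\kappa<x_\kappa^\circ & \{x_\kappa\}\\[3pt]
  \text{(B9)} & \nu_{\kappa j}=\beta_j^\circ-x_\kappa\alpha_j^\circ
              & \{x_\kappa,\nu_{\kappa j}\}
\end{array}
\]
The \emph{statements of a gadget} are (B1) for its scalars together with
(B2)--(B7) for its slots and its tester. Let $J$ be the number of pairs
$(S,\varphi)$ in which $S$ is a four-element subset of a basis of a given gadget
and $\varphi$ is a statement of that gadget supported on $S$. The number $J$
depends only on $k$, and we set
\[
  L=k\,(32k)^J .
\]

Let $\Phi$ be the set of all Boolean combinations of basic statements, up to
equivalence, that are supported on some set of four scalars. This is a finite
set; let $q=|\Phi|$. For each set $S$ of four scalars, $\Phi$ contains
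$\Eq_S=\bigwedge_{c\in S}(c=c^\circ)$. The \emph{pattern} of $(a^\circ,a)$ is the
vector in $\{0,1\}^\Phi$ of truth values of the statements in $\Phi$. Let $\cD$
be the set of patterns of pairs with $a=a^\circ$, and let $\cE$ be the set of
patterns of pairs in which $a$ is earlier than $a^\circ$; in both cases $p$
ranges over all primes. By (B1), $\cD$ and $\cE$ are disjoint.

\begin{definition}\label{def:P}
  The predicate $P:\{0,1\}^\Phi\times\{0,1\}^q\to\{0,1\}$ is given by
  \[
    P(b,b')=1\iff b\notin\cD\cup\cE,\ \text{ or }\ b\in\cD\text{ and }b'=(0,\ldots,0).
  \]
  We set $\gamma=q+(d+1)/4$.
\end{definition}

Since $(k-1)/4\geq K$, the next result gives Case~(1) of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:chain}
  $\CL(P,n)=\Omega(n^{q+(d+k)/4})$.
\end{theorem}

\begin{proof}
  Choose a prime $p=\Omega(n^{1/4})$ with $qp^4\leq n/2$. For each
  $\varphi\in\Phi$ fix a set $S_\varphi$ of four scalars that supports it, and
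  introduce a variable $(\varphi,b)$ for each $b\in\F_p^{S_\varphi}$. A point $a$
  gives the tuple of variables $g_a=((\varphi,a|_{S_\varphi}))_{\varphi\in\Phi}$.
  For each point $a^\circ$ there is an assignment that maps every $g_a$ to the
  pattern of $(a^\circ,a)$, by the definition of support.

  Add $q$ disjoint sets of $\lfloor n/(2q)\rfloor$ new variables, and let $Z$ be
  their Cartesian product. The constraints are $(g_a,\zeta)$ for all points $a$
  and all $\zeta\in Z$. We order them by $a$ and break ties arbitrarily. For the
  constraint $(g_{a^\circ},\zeta^\circ)$, take the assignment above and extend it
  by giving $0$ to the variables of $\zeta^\circ$ and $1$ to the other new
  variables. This satisfies $(g_{a^\circ},\zeta^\circ)$. An earlier constraint
  either has its first half mapped into $\cE$, or has its first half mapped into
  $\cD$ and its second half mapped to a nonzero vector. In both cases it is not
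  satisfied. So we have a chain with $p^{d+k}|Z|$ constraints.
\end{proof}

We turn to Case~(2), and begin by removing the second half of $P$.

\begin{definition}\label{def:sep}
  A set $H$ of $\Phi$-indexed tuples of variables is \emph{separated} if for
  every $g\in H$ there is a Boolean assignment $\sigma_g$, called the
  \emph{witness} of $g$, such that $\sigma_g(g)\in\cD$ and $\sigma_g(h)\in\cE$
  for all $h\in H\setminus\{g\}$.
\end{definition}

\begin{theorem}\label{thm:sep}
  For large $n$, a separated set on $n$ variables has fewer than $n^{(d+1)/4}$
  tuples.
\end{theorem}

This implies $\NRD(P,n)=O(n^\gamma)$. Indeed, take a non-redundant instance, and
for each constraint take an assignment that satisfies only that constraint. If
this assignment maps the first half of the constraint outside $\cD\cup\cE$, then
no other constraint has the same first half. Thus there are at most $n^q$ such
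constraints. Group the remaining constraints by their second halves, which gives
at most $n^q$ groups. The assignment of such a constraint maps its first half
into $\cD$ and its second half to zero, so it must map the first halves of all
other constraints in the group into $\cE$. Hence the first halves in each group
form a separated set, and Theorem~\ref{thm:sep} applies.

It remains to prove Theorem~\ref{thm:sep}. Put $N=n^{1/4}$, and suppose that $n$
is large and that $H$ is a separated set with $|H|\geq N^{d+1}$. We fix the
witnesses $\sigma_g$, $g\in H$, and aim for a contradiction.

\paragraph{Beliefs}
A witness $\tau$ \emph{believes} $\varphi\in\Phi$ \emph{at} $g\in H$ if it assigns
$1$ to the variable in position $\varphi$ of $g$. Since $\tau(g)$ is the pattern
of some pair of points, the beliefs of one witness at one tuple are closed under
every implication that is valid for all pairs of points. We use this without
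further comment. The pair of points, and even the prime, may change from one
tuple to the next, so passing a belief between tuples always needs a
justification.

Let $\vct{\varphi}{g}\in\F_2^H$ be the vector whose entry at $h$ is $1$ if and
only if $\sigma_h$ believes $\varphi$ at $g$. It is determined by a single
variable of $g$, so for each $\varphi$ it takes at most $n$ values as $g$ varies.
We call $\vct{c=c^\circ}{g}$ the \emph{reading} of the scalar $c$ at $g$.
Readings will stand in for the values of scalars, which the tuples of $H$ do not
have. For $G\subseteq H$ and a set $S$ of four scalars, let
$\rk_S(G)\leq n$ be the dimension of the span of $\{\vct{\Eq_S}{g}:g\in G\}$.

Choose a basis of each gadget, add $x_1,\ldots,x_k$, and partition the resulting
$d+k$ scalars into sets $S$ of size four. The witness $\sigma_h$ believes all the
statements $\Eq_S$ at $g$ if and only if $h=g$. In other words, the entrywise
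product of the vectors $\vct{\Eq_S}{g}$ is the unit vector at $g$. Unit vectors
are linearly independent, and so
\begin{equation}\label{eq:rank}
  |G|\leq\prod_S\rk_S(G)\qquad\text{for every }G\subseteq H.
\end{equation}

Our first goal is a gadget in which beliefs are determined by readings. We use
the edge-isoperimetric inequality~\cite{Hart}: a subgraph of a hypercube with $v$
vertices has at most $\frac12v\log_2v$ edges.

\begin{proposition}\label{prop:step}
  Let $G\subseteq H$ and $\eta>0$, and let $\varphi\in\Phi$ be supported on a set
  $S$ of four scalars. There is $G'\subseteq G$ such that one of the following
  holds.
  \begin{enumerate}
    \item[(a)] $|G'|\geq|G|/(4n^\eta\log_2(2n))$, and on $G'$ the vector
      $\vct{\varphi}{g}$ is a function of $\vct{\Eq_S}{g}$.
    \item[(b)] $|G'|\geq|G|/2$ and $\rk_S(G')\leq n^{1-\eta}$.
  \end{enumerate}
\end{proposition}

\begin{proof}
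  For $b\in\F_2^H$, let $T(b)$ be the number of values that $\vct{\varphi}{g}$
  takes on the tuples $g\in G$ with $\vct{\Eq_S}{g}=b$. Let $B\subseteq\F_2^H$ be
  linearly independent. The statement $\varphi\oplus\Eq_S$ belongs to $\Phi$, and
  \[
    \vct{\varphi}{g}+\vct{\varphi\oplus\Eq_S}{g}=\vct{\Eq_S}{g}.
  \]
  Form a simple graph by joining the two vectors on the left whenever $g\in G$
  and the vector on the right lies in $B$. This graph has at most $2n$ vertices.
  Each of its components lies in a coset of the span of $B$, and is a subgraph of
  the hypercube on that coset with directions $B$. So there are at most
  $n\log_2(2n)$ edges. Each edge accounts for at most two pairs
  $(\vct{\Eq_S}{g},\vct{\varphi}{g})$, and therefore
  $\sum_{b\in B}T(b)\leq2n\log_2(2n)$.

  Call $b$ \emph{heavy} if $T(b)>2n^\eta\log_2(2n)$. By the above, the heavy
  vectors span a space of dimension at most $n^{1-\eta}$. If $\vct{\Eq_S}{g}$ is
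  heavy for at least half of the tuples $g\in G$, these tuples give~(b).
  Otherwise, for each $b$ that is not heavy, keep the tuples with
  $\vct{\Eq_S}{g}=b$ that have the most frequent value of $\vct{\varphi}{g}$.
  This gives~(a).
\end{proof}

\begin{proposition}\label{prop:regular}
  There are a gadget and a set $H'\subseteq H$ with $|H'|\geq2N^d$ such that the
  following holds. If $S$ is a four-element subset of a basis of the gadget and
  $\varphi$ is a statement of the gadget supported on $S$, then on $H'$ the vector
  $\vct{\varphi}{g}$ is a function of $\vct{\Eq_S}{g}$.
\end{proposition}

\begin{proof}
  Let $\theta=1/(32k)$ and $\eta_i=\theta^{J+1-i}$ for $1\leq i\leq J$. Then
  $\eta_1+\cdots+\eta_{i-1}\leq2\theta\eta_i$ and
  $\eta_1+\cdots+\eta_J\leq2\theta$. Start with $G=H$ and process the gadgets one
  at a time. For the current gadget, go through its $J$ pairs $(S,\varphi)$.
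  Apply Proposition~\ref{prop:step} to the $i$-th pair with $\eta=\eta_i$, and
  replace $G$ with $G'$. If outcome~(b) occurs, we say that the gadget
  \emph{fails at cost} $\eta_i$, and we move to the next gadget. If outcome~(a)
  occurs $J$ times, we stop and put $H'=G$. The conclusions of~(a) and~(b) about
  functions and ranks persist when $G$ shrinks.

  Consider the moment just after a failure, and let $\Gamma$ be the total cost so
  far. The number of steps is bounded by a constant, so
  $|G|\geq|H|\,n^{-2\theta\Gamma-o(1)}$. Apply~\eqref{eq:rank} with a choice of
  bases and a partition that includes, for each failed gadget, the set $S$ at
  which it failed. This gives $|G|\leq n^{(d+k)/4-\Gamma}$. As $|H|\geq n^{d/4}$,
  we get $(1-2\theta)\Gamma\leq k/4+o(1)$, and hence $\Gamma<k$. Each failure
  costs at least $\theta^J$ and $L\theta^J=k$, so not all gadgets fail. When we
  stop,
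  \[
    |H'|\geq|H|\,n^{-2\theta k-2\theta-o(1)}\geq|H|\,n^{-1/8-o(1)}\geq2N^d.\qedhere
  \]
\end{proof}

From now on we work in $H'$, and all registers, slots, tester coordinates and
spare coordinates belong to the gadget of Proposition~\ref{prop:regular}. If $S$
is a four-element subset of a basis, then $\vct{\Eq_S}{g}$ is the entrywise
product of the four readings on $S$. Conversely it determines these readings, by
Proposition~\ref{prop:regular} applied to (B1). We record two consequences.
\begin{description}
  \item[Counting.] Any $4i$ scalars contained in a basis have at most $N^{4i}$
    joint readings.
  \item[Transfer.] Let $\varphi$ be one of (B2)--(B7). If two tuples have the
    same readings on the spare coordinates and on the listed support of
    $\varphi$, then every witness believes $\varphi$ at both or at neither.
\end{description}
For the second one, extend the listed support by spare coordinates to a set $S$
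of size four, and note that $S$ is contained in a basis.

\paragraph{Contexts}
Partition the $d+k$ coordinates into \emph{blocks} of size four, so that
$\{x_1,\ldots,x_k\}$ and every register, tester and set of spare coordinates is a
union of blocks. The \emph{head} of $g\in H'$ is the list of the vectors
$\vct{\Eq_S}{g}$ over the blocks $S$ of $x$. The \emph{context} of $g$ is the
same list over the blocks of $\omega$. There are at most $N^k$ heads and at most
$N^d$ contexts. A tuple is determined by its head and its context, because the
product of all these vectors is the unit vector at $g$.

Since $|H'|\geq2N^d$, at least $N^d$ ordered pairs of distinct tuples share a
context. So there are distinct heads $\xi,\xi'$ and a set $\cC_0$ of contexts,
with $|\cC_0|\geq N^{d-2k}$, such that $H'$ contains both tuples $(\xi,f)$ and
$(\xi',f)$ for every $f\in\cC_0$. Henceforth a context is an element of $\cC_0$.
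Readings and beliefs \emph{at} a context $f$ are those at $(\xi,f)$. The readings
of the coordinates of our gadget are the same at $(\xi,f)$ and at $(\xi',f)$. Two
contexts \emph{agree} on a union of blocks if their vectors on those blocks
coincide. Within our gadget, this means that they have the same readings on the
coordinates concerned.

The \emph{two witnesses} of a context $e$ are $\sigma=\sigma_{(\xi,e)}$ and
$\sigma'=\sigma_{(\xi',e)}$. Each $\tau\in\{\sigma,\sigma'\}$ has the following
properties.
\begin{enumerate}
  \item[(W1)] At both $(\xi,e)$ and $(\xi',e)$, $\tau$ believes that
    $\omega=\omega^\circ$. Hence, if a scalar $c$ of the gadget has the same
    reading at $f$ as at $e$, then $\tau$ believes $c=c^\circ$ at $f$.
  \item[(W2)] Let $W$ be a register or the tester. If $f\neq e$ agrees with $e$
    outside $W$, then at $f$ the witness $\tau$ believes $c\neq c^\circ$ for some
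    coordinate $c$ of $W$.
\end{enumerate}
Property (W1) holds because $(\xi,e)$ and $(\xi',e)$ have the same context. If
(W2) failed for $\sigma$, then $\sigma$ would believe $a=a^\circ$ at
$(\xi,f)\neq(\xi,e)$, which contradicts Definition~\ref{def:sep}. For $\sigma'$
we argue in the same way with $(\xi',f)$.

The tester is there to make the two witnesses agree on which slopes are zero.

\begin{proposition}\label{prop:agree}
  All but $O(N^{d-s/2+4})$ contexts $e$ have the following property. If a context
  $f$ agrees with $e$ on the tester and on the spare coordinates, and $c$ is an
  $\alpha$- or $\beta$-coordinate, then the two witnesses of $e$ either both
  believe $c=c^\circ$ at $f$ or both believe $c\neq c^\circ$ at $f$.
\end{proposition}

\begin{proof}
  Fix $c$ and one of the at most $n$ possible readings $\rho$ of $c$. A
  \emph{partner} of a context $f$ is a context that agrees with $f$ on the tester
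  and on the spare coordinates and at which $c$ has reading $\rho$. For each $f$
  that has a partner, choose one and call it $f^*$. Let $Y(f)$ list the readings
  of $y_1,\ldots,y_s$ at $f$. Let $M(f)$ and $M^*(f)$ list the readings of
  $\mu_{c1},\ldots,\mu_{cs}$ at $f$ and at $f^*$, respectively. Each of $Y$, $M$
  and $M^*$ takes at most $N^s$ values. Call two contexts \emph{neighbours} if
  both have partners and they agree outside the tester. A context $e$ with a
  partner is \emph{bad} if neither of the following holds.
  \begin{enumerate}
    \item[(i)] Some neighbour $f\neq e$ has $M(f)=M(e)$ and $M^*(f)=M^*(e)$.
    \item[(ii)] There are neighbours $f_1,f_2,f_3$ of $e$, with $f_3\neq e$, such
      that
      \[
        M(e)=M(f_1),\quad M^*(f_1)=M^*(f_2),\quad M(f_2)=M(f_3),\quad Y(f_3)=Y(e).
      \]
  \end{enumerate}

  We first count the bad contexts. Let $B$ be the set of those in one class of
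  neighbours. Map each pair $(e,f_1)\in B^2$ with $M(e)=M(f_1)$ to
  $(Y(e),M^*(f_1))$. Suppose that another such pair $(f_3,f_2)$ has the same
  image. Then $f_3=e$, since (ii) fails for $e$. It follows that $f_2=f_1$, since
  (i) fails for $f_1$. So the map is injective. By the Cauchy--Schwarz
  inequality there are at least $|B|^2/N^s$ such pairs, and thus
  $|B|\leq N^{3s/2}$. There are at most $N^{d-2s}$ classes and $O(n)$ choices of
  $(c,\rho)$. Hence only $O(N^{d-s/2+4})$ contexts are bad for some choice.

  Now let $e$ have a partner and not be bad, and let $\tau$ be either of its two
  witnesses. It suffices to show that at $e^*$ the witness $\tau$ believes
  $c=c^\circ$ in case~(i) and $c\neq c^\circ$ in case~(ii).

  In case~(i), $\tau$ believes $c=c^\circ$ and $\mu_{cl}=\mu_{cl}^\circ$ at $f$
  for all $l$, by (W1). So it believes (B4) at $f$, and by transfer at $f^*$. At
  $e^*$ it believes $y_l=y_l^\circ$ and $t_l=t_l^\circ$, and hence (B5). As
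  $M^*(f)=M^*(e)$, this transfers to $f^*$. Thus at $f^*$ it believes, for all
  $l$,
  \[
    (t_l-t_l^\circ)+c^\circ(y_l-y_l^\circ)=0
    \qquad\text{and}\qquad
    (t_l-t_l^\circ)+c\,(y_l-y_l^\circ)=0 .
  \]
  By (W2), for some $l$ it believes $(y_l,t_l)\neq(y_l^\circ,t_l^\circ)$ at $f$,
  and therefore at $f^*$. So it believes $c=c^\circ$ at $f^*$, where $c$ has the
  same reading as at $e^*$.

  In case~(ii), suppose that $\tau$ believes $c=c^\circ$ at $e^*$. Then, for
  every neighbour $f$ of $e$, it believes $c=c^\circ$ at both $f$ and $f^*$. At
  each of these two contexts it therefore believes $\mu_{cl}=\mu_{cl}^\circ$ if
  and only if it believes (B4). By transfer of (B4), it believes
  $\mu_{cl}=\mu_{cl}^\circ$ at $f$ if and only if it does so at $f^*$. It holds
  this belief at $e$, and hence in turn at $f_1$, $f_1^*$, $f_2^*$, $f_2$ and
  $f_3$. At $f_3$ it also believes $y_l=y_l^\circ$ and $c=c^\circ$, and so
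  $t_l=t_l^\circ$. This holds for all $l$, which contradicts (W2).
\end{proof}

Let $\cC_1$ be the set of contexts with the property in
Proposition~\ref{prop:agree}. As $s/2>2k+4$, we have $|\cC_1|\geq N^{d-2k}/2$.

\paragraph{Tokens}
A \emph{token} consists of a slot $j$ and a possible joint reading of $\alpha_j$
and $\beta_j$. There are $O(n)$ tokens. A context \emph{carries} the token if it
has these readings. Let $\cC\subseteq\cC_1$, and let $U$ be a set of tokens whose
slots lie in distinct registers. A \emph{$U$-variant} of a context $f$ is a
context in $\cC$ that carries every token in $U$ and agrees with $f$ outside the
registers of these tokens.

We want a set $\cC$ in which any register of any context can be changed while
keeping certain data fixed. The data are described by a \emph{key}, which
consists of
\begin{itemize}
  \item a register $W$, and a vector for each block of $\omega$ outside $W$;
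  \item a family $\cU$ of sets of tokens as above, involving at most four tokens
    altogether and none in $W$;
  \item a \emph{source} and a \emph{signature}, of one of the two kinds below.
\end{itemize}
A context $f\in\cC$ \emph{fits} the key if it has the given vectors outside $W$,
has a $U$-variant for every $U\in\cU$, and has the given signature. The two kinds
are as follows.
\begin{enumerate}
  \item[(a)] The source is a pair $(u,\lambda)$, where $\{u\}\in\cU$, the token
    $u$ is in slot $i$, and $\lambda\in\{0,1\}$. The signature lists the readings
    of $m_{ij\lambda}$, $j\in W$, at $f$, and the readings of the same scalars at
    some $\{u\}$-variant of $f$.
  \item[(b)] The source is a pair $(\kappa,\chi)$, where $1\leq\kappa\leq k$ and
    $\chi\in\{\xi,\xi'\}$. The signature lists the readings of $z_j$, $j\in W$,
    at $f$, and the vectors $\vct{\varphi}{(\chi,f)}$ of $s/3+2$ statements
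    $\varphi$. Two of these are $x_\kappa<x_\kappa^\circ$ and
    $x_\kappa=x_\kappa^\circ$. For the others, we fix a partition of the slots of
    $W$ into triples and take the conjunction of (B9) over each triple. Such a
    conjunction is supported on four scalars, so it belongs to $\Phi$.
\end{enumerate}

\begin{proposition}\label{prop:core}
  There is a nonempty $\cC\subseteq\cC_1$ such that no key is fitted by exactly
  one context of $\cC$.
\end{proposition}

\begin{proof}
  There are at most $N^{d-3s}$ choices for the vectors outside $W$, and $O(n^4)$
  choices for $\cU$ and the source. Given these, there are at most $N^{2s}$
  signatures of kind~(a) and at most $N^sn^{s/3+2}=N^{7s/3+8}$ of kind~(b). The
  number of keys is thus $O(N^{d-2s/3+24})$. This is less than $|\cC_1|$ because
  $2s/3>2k+24$.

  Start with $\cC=\cC_1$. As long as some key is fitted by exactly one context,
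  delete that context. A deletion never makes a remaining context fit a key that
  it did not fit before. So each key causes at most one deletion, and the process
  ends with a nonempty set.
\end{proof}

Fix such a set $\cC$, a context $e\in\cC$, and its two witnesses $\sigma$ and
$\sigma'$. A set $U$ of tokens in distinct registers is \emph{compatible} if $e$
has a $U'$-variant for every $U'\subseteq U$. All variants of $e$ agree on the
tester and on the spare coordinates. By transfer, a belief about the slots of one
or two tokens, of type (B6) or (B7), is therefore the same at all variants of $e$
that carry these tokens. We write $r(u)$ for the slope of the slot of a token $u$
and state such beliefs without naming the variant. If $U$ is compatible, then the
beliefs of a witness about the tokens in $U$ all hold at one $U$-variant, so they
may be combined.

A token $u$ in slot $j$ is \emph{proper} if $\{u\}$ is compatible and both
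witnesses believe $\Delta_j\neq0$. By Proposition~\ref{prop:agree}, it is enough
that one of them believes this. For the same reason, the two witnesses agree on
whether $r(u)=0$.

The next proposition lets us copy a slope, decrement a slope, or load the value
of $x_\kappa$ into a register.

\begin{proposition}\label{prop:extend}
  Let $W$ be a register. Let $U_1,\ldots,U_h$ be compatible sets, involving at
  most four tokens altogether and none in $W$. In each of the following cases
  there is a proper token $u'$ in $W$ with the stated property, such that
  $U_1\cup\{u'\},\ldots,U_h\cup\{u'\}$ are all compatible.
  \begin{enumerate}
    \item[(a)] Let $u\in U_1$ be proper and let $\lambda\in\{0,1\}$. If
      $\lambda=1$, assume that the witnesses believe $r(u)\neq0$. Then both
      witnesses believe $r(u')=r(u)-\lambda$.
    \item[(b)] Let $1\leq\kappa\leq k$ and $\chi\in\{\xi,\xi'\}$. Then each
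      witness believes that $r(u')$ is less than, equal to or greater than
      $x_\kappa^\circ$, according as it believes at $(\chi,e)$ that $x_\kappa$ is
      less than, equal to or greater than $x_\kappa^\circ$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Let $\cU$ consist of all subsets of the sets $U_1,\ldots,U_h$. The context $e$
  fits a key with register $W$, family $\cU$, and source $(u,\lambda)$ or
  $(\kappa,\chi)$. By Proposition~\ref{prop:core}, some $f\in\cC\setminus\{e\}$
  fits the same key. By (W2), there is a slot $j$ in $W$ such that $\sigma$
  believes $(\alpha_j,\beta_j,z_j)\neq(\alpha_j^\circ,\beta_j^\circ,z_j^\circ)$
  at $f$. Let $u'$ be the token that $f$ carries in slot $j$. For $U\in\cU$, a
  $U$-variant of $f$ is a $(U\cup\{u'\})$-variant of $e$. This proves the claim
  about compatibility. Below, $\tau$ is either witness.

  (a) Let $i$ be the slot of $u$. At $f$, the witness $\tau$ believes
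  $\alpha_i=\alpha_i^\circ$, $\beta_i=\beta_i^\circ$ and
  $m_{ij\lambda}=m_{ij\lambda}^\circ$, by (W1) and the signature. So it believes
  (B2) at $f$. Now (B2) and $\Delta_j=0$ together imply $z_j=z_j^\circ$. Hence
  $\sigma$ believes $\Delta_j\neq0$, and $u'$ is proper.

  Let $e_u$ and $f_u$ be $\{u\}$-variants of $e$ and $f$ that give the second part
  of the signature. At $e_u$, the witness $\tau$ believes that slot $j$ has the
  same coordinates in $a$ and in $a^\circ$, and so it believes (B3). The readings
  of $\alpha_i$, $\beta_i$ and $m_{ij\lambda}$ are the same at $e_u$ and $f_u$, so
  (B3) transfers to $f_u$. Also (B2) transfers from $f$ to $f_u$. These two
  statements say that the affine function
  $\ell_{j,\lambda}-\ell_{j,\lambda}^\circ$ vanishes at $(\alpha_i,\beta_i)$ and
  at $(\alpha_i^\circ,\beta_i^\circ)$. Subtracting, $\tau$ believes at $f_u$ that
  \[
    (\Delta\beta_i-\lambda\Delta\alpha_i)\,\Delta\alpha_j
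    =\Delta\alpha_i\,\Delta\beta_j,
    \qquad\Delta_i\neq0,\qquad\Delta_j\neq0 .
  \]
  If $\lambda=0$, then $\Delta_i$ and $\Delta_j$ are parallel, and so $r_j=r_i$.
  If $\lambda=1$ and $r_i\neq0$, then $\Delta\alpha_i\neq0$. This forces
  $\Delta\alpha_j\neq0$ and $r_j=r_i-1$, as integers.

  (b) By the signature and (W1), $\sigma$ believes $z_j=z_j^\circ$ at $f$. So it
  believes $\Delta_j\neq0$, and $u'$ is proper. By (W1), $\tau$ believes (B9) at
  $(\chi,e)$ for every slot of $W$. By the signature it believes the same at
  $(\chi,f)$. For slot $j$, (B9) says that
  $\Delta\beta_j=x_\kappa\Delta\alpha_j$, and with $\Delta_j\neq0$ this gives
  $r_j=x_\kappa$. So at $(\chi,f)$ the witness compares $r_j$ with
  $x_\kappa^\circ$ exactly as it compares $x_\kappa$ with $x_\kappa^\circ$. The
  former comparison transfers to the context $f$. The latter is the same as at
  $(\chi,e)$, by the signature.
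\end{proof}

\paragraph{The countdown}
Number the registers $1,2,3,4$. A witness only compares slopes a few at a time,
and does not assign integers to them. So it needs a proof that a countdown ends.

\begin{proposition}\label{prop:finite}
  There is no infinite sequence $u_0,u_1,\ldots$ of proper tokens in registers
  $1$ and $2$ such that, for all $i$, the set $\{u_i,u_{i+1}\}$ is compatible and
  $\sigma$ believes $r(u_{i+1})<r(u_i)$.
\end{proposition}

\begin{proof}
  Suppose that there is such a sequence. There are finitely many tokens, so after
  dropping an initial segment we may assume that $u_h=u_0$ for some $h>0$. We
  carry a copy of $u_0$ along the sequence. More precisely, we construct tokens
  $v_0,\ldots,v_h$, alternately in registers $3$ and $4$, such that
  $\{u_0,v_i\}$ and $\{u_i,v_i\}$ are compatible and $\sigma$ believes
  \[
    r(v_i)=r(u_0)\qquad\text{and}\qquad r(u_i)\leq r(v_i),
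  \]
  with strict inequality for $i>0$. For $i=h$ these are contradictory beliefs
  about the pair $\{u_0,v_h\}$.

  We get $v_0$ from Proposition~\ref{prop:extend}\,(a) with $U_1=\{u_0\}$, $u=u_0$
  and $\lambda=0$. Given $v_i$, we apply it again with $u=u_0$, $\lambda=0$, and
  the sets
  \[
    U_1=\{u_0,v_i\},\qquad U_2=\{u_i,v_i\},\qquad U_3=\{u_i,u_{i+1}\}.
  \]
  This gives $v_{i+1}$, in whichever of registers $3$ and $4$ does not contain
  $v_i$, and $\sigma$ believes $r(v_{i+1})=r(u_0)$. Combining beliefs on
  $U_1\cup\{v_{i+1}\}$ yields $r(v_{i+1})=r(v_i)$. Then $U_2\cup\{v_{i+1}\}$
  yields $r(u_i)\leq r(v_{i+1})$, and finally $U_3\cup\{v_{i+1}\}$ yields
  $r(u_{i+1})<r(v_{i+1})$. The required pairs are subsets of these compatible
  sets.
\end{proof}

\begin{proposition}\label{prop:order}
  Let $u_0$ and $v_0$ be proper tokens in registers $1$ and $3$ such that
  $\{u_0,v_0\}$ is compatible. Then $\sigma$ and $\sigma'$ agree on the sign of
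  $r(v_0)-r(u_0)$, taken in $\{-1,0,1\}$.
\end{proposition}

\begin{proof}
  Suppose not. We construct compatible pairs $\{u_i,v_i\}$ of proper tokens on
  which the witnesses still disagree, with $u_i$ alternating between registers
  $1$ and $2$, and $v_i$ between registers $3$ and $4$.

  The witnesses agree on whether $r(u_i)=0$ and on whether $r(v_i)=0$. If either
  slope is zero, these two facts determine the sign of $r(v_i)-r(u_i)$. So both
  witnesses believe that both slopes are nonzero. Apply
  Proposition~\ref{prop:extend}\,(a) with $\lambda=1$ twice. First use $u=u_i$ and
  $U_1=\{u_i,v_i\}$ to get $u_{i+1}$. Then use $u=v_i$ and $U_1=\{u_{i+1},v_i\}$
  to get $v_{i+1}$. The sets $\{u_i,v_i,u_{i+1}\}$ and $\{u_{i+1},v_i,v_{i+1}\}$
  are compatible. Combining beliefs on each of them in turn, we see that each
  witness gives the same sign to
  \[
    r(v_i)-r(u_i),\qquad r(v_i)-r(u_{i+1})-1,\qquad r(v_{i+1})-r(u_{i+1}).
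  \]
  Thus the witnesses disagree on $\{u_{i+1},v_{i+1}\}$, and the construction never
  stops. The sequence $u_0,u_1,\ldots$ contradicts Proposition~\ref{prop:finite}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
  For $1\leq\kappa\leq k$, let $\delta_\kappa$ be the sign of
  $x_\kappa-x_\kappa^\circ$ according to $\sigma$ at $(\xi',e)$. Let
  $\delta'_\kappa$ be this sign according to $\sigma'$ at $(\xi,e)$. By
  Definition~\ref{def:sep}, both $\sigma((\xi',e))$ and $\sigma'((\xi,e))$ lie in
  $\cE$, and by (W1) both patterns have $\omega=\omega^\circ$. Hence each of the
  vectors $\delta$ and $\delta'$ is nonzero, and its first nonzero entry is $-1$.

  Fix $\kappa$. Use Proposition~\ref{prop:extend}\,(b) with $\chi=\xi$ and
  $U_1=\emptyset$ to get a token $u_0$ in register $1$. Use it again with
  $\chi=\xi'$ and $U_1=\{u_0\}$ to get a token $v_0$ in register $3$. The witness
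  $\sigma$ believes $x_\kappa=x_\kappa^\circ$ at $(\xi,e)$, and so it believes
  $r(u_0)=x_\kappa^\circ$. It therefore gives $r(v_0)-r(u_0)$ the sign
  $\delta_\kappa$. In the same way $\sigma'$ believes $r(v_0)=x_\kappa^\circ$, and
  it gives $r(v_0)-r(u_0)$ the sign $-\delta'_\kappa$. By
  Proposition~\ref{prop:order}, $\delta_\kappa=-\delta'_\kappa$. This holds for
  every $\kappa$, so the first nonzero entries of $\delta$ and $\delta'$ have
  opposite signs, a contradiction.
\end{proof}

Together with Theorems~\ref{thm:BG} and~\ref{thm:chain}, this completes the proof
of Theorem~\ref{thm:main}.

\section{Conclusion}

We have shown that chain length and non-redundancy can have different exponents,
and that the difference is unbounded already for Boolean predicates. A
classification of CSPs by sparsifier size must therefore treat weighted and
unweighted instances separately, in contrast with the binary case~\cite{FK,BZ}.
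The weights responsible for the gap are necessarily huge. If the ratio between
the largest and the smallest weight is at most $\Lambda\geq2$, then sparsifiers of
size $\NRD(P,n)\log\Lambda$ exist up to polylogarithmic factors~\cite{BG}. For
our predicate and fixed $\eps$, the hard instances must thus have
$\log\Lambda\geq n^{K-o(1)}$.

We made no attempt to keep the arity small, and we do not know the least arity at
which a polynomial gap occurs; by~\cite{BZ} it is at least three. Moreover,
although the difference between our two exponents is large, their ratio is close
to $1$. It remains open whether $\CL(P,n)=O(\NRD(P,n)^C)$ for an absolute constant
$C$, and whether near-linear non-redundancy implies near-linear chain length.

\end{document}
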